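# A short proof of the Micali–Vazirani matching algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, complete proof of the correctness and running time of the Micali–Vazirani algorithm for maximum matching in general graphs. It uses no structure theory of shortest alternating paths. The labels that the algorithm writes down satisfy one linear constraint per edge. Summing these constraints along a path shows that no short augmenting path is missed, and the case of equality shows that each phase finds a maximal set of paths.

## 1. Introduction

Let $G$ be a graph with $n$ vertices, $m$ edges and no isolated vertices. We prove the main theorem of [V12].

**Theorem.** *The Micali–Vazirani (MV) algorithm finds a maximum matching of $G$ in time $O(m\sqrt n)$ on a RAM, and in time $O(m\sqrt n\,\alpha(m,n))$ on a pointer machine.*

**Previous work.** The algorithm appeared without proof in [MV80]. After the attempts [V94, V12], Vazirani [V24] gave the only complete proof known to me, in a paper of almost 40 pages. It develops a theory of bases, blossoms and bridges for arbitrary shortest alternating paths. Bases and blossoms depend on each other, so the theory needs a substantial double induction.

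The simpler treatments analyse other algorithms.

- Gabow [G17], building on [GT91], obtains time $O(m\sqrt n)$ by running Edmonds' weighted matching search and then a second blossom search in an auxiliary graph. Each search has its own correctness proof.
- Mehlhorn and Nobahari [MN26] replace the first of these searches by a direct one, and correct an oversight concerning the second.
- Izumi, Kitamura and Yamaguchi [IKY25] prove a simpler structure theorem, which gives time $O(m\sqrt n\log n)$.

Faster algorithms, by different methods, were announced in 2026 [O26, LLZ26].

**What is new.** We analyse the MV algorithm itself and dispense with the structure theory. We never compare two shortest paths, never define the base of a vertex, and never need to know that the labels are distances. The theory is replaced by one check per edge (Lemma 4) and one summation (Lemma 5). The same summation handles the last search level, where contractions and deletions are interleaved, so there is no second search to analyse. Sections 3–5 are the entire correctness proof. The correctness of the labels and the existence of bases then follow as a corollary (Section 7).

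The constraints of Lemma 4 are, in disguise, a dual solution of Edmonds' linear program [E65]. The idea of bounding the length of augmenting paths by such duals comes from [GT91, G17], and [G17] also uses them to find a starting edge for double depth-first search. Our contribution is to read the duals off MV's labels in closed form and verify them directly. No result on linear programming or weighted matching is used.

**Results used.** We use only the following three results, which [V12] also relies on. The last two concern data structures.

- **[HK73]** If a matching has $d$ fewer edges than a maximum one, it has $d$ vertex-disjoint augmenting paths. Repeatedly augmenting along a maximal set of vertex-disjoint shortest augmenting paths gives a maximum matching in $O(\sqrt n)$ rounds.
- **[T75]** On a pointer machine, $O(m)$ unions and finds on $n$ elements take time $O(m\,\alpha(m,n))$.
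- **[GT85]** On a RAM, any $q$ operations of the following kinds on a growing rooted tree take time $O(q)$: add a leaf; mark a vertex other than the root; find the nearest unmarked ancestor of a vertex, itself included.

## 2. The algorithm

This section restates the algorithm of [MV80, V12]. It works in phases, and the current matching is fixed during a phase. Paths are simple, and an unmatched vertex is called *free*.

**Labels.** A vertex $v$ may receive an even label $\operatorname{even}(v)$ and an odd label $\operatorname{odd}(v)$. Its first label is its *height* $\ell(v)$, called minlevel in [V12]. Until then $\ell(v)=\infty$. A labelled vertex is *outer* if its height is even and *inner* if it is odd. Initially the free vertices have label $0$ and there are no other labels.

The labels *relevant* to an edge are the even labels of its ends if it is unmatched, and the odd labels if it is matched. Once both exist, their sum plus one is the *tenacity* of the edge.

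**Classes.** The vertices are partitioned into *classes*, initially singletons. Each class has a *root*. We write $v^*$ for the root of the class of $v$, called $\mathrm{bud}^*(v)$ in [V12].

**The digraph $H$.** Vertices acquire *predecessors*, and they are *live* until deleted. The *nodes* of $H$ are the live labelled roots. A node $x$ has an arc $x\to p^*$ for each live predecessor $p$ of $x$.

A phase runs through *levels* $i=0,1,2,\dots$, each consisting of two steps.

> **MIN.** For each vertex $u$ with a label equal to $i$, scan each unscanned edge $uv$ to which that label is relevant. If $\ell(v)>i$, give $v$ the label $i+1$, make $u$ a predecessor of $v$, and call $uv$ a *prop into* $v$. Otherwise call $uv$ a *bridge*.
>
> As soon as a bridge has a tenacity $t$, in either step, it is put in the list $B(t)$.
>
> **MAX.** Process the bridges $uv\in B(2i+1)$ in any order. If $u,v$ are live and $u^*\ne v^*$, run double depth-first search (DDFS, Section 3) in $H$ from $u^*$ and $v^*$. There are two outcomes.
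>
> - It returns a node $b$, the *bottleneck*, and a set $S$ of nodes, the *petal*. Give each $x\in S$ the second label $2i+1-\ell(x)$. Merge the classes of these nodes into the class of $b$, whose root remains $b$.
> - It returns two disjoint paths to free vertices. Lift them to an augmenting path through $uv$ (Section 4) and output it. Delete its vertices, and then repeatedly delete every vertex that has lost its last live predecessor.

The phase ends after the first level that outputs a path, and the matching is augmented along all paths output. If no path is output by level $n$, the algorithm halts. Halting earlier, when no work remains, has the same effect.

## 3. Double depth-first search

The input is a digraph with nonnegative heights and two distinct start nodes. Every arc decreases height, and every node of positive height has an outgoing arc.

There are two searches, red and green. Each has a stack, initially holding its start node, and the top of the stack is its *tip*. A node is *visited* once it has been on a stack. The arcs along which a search pushes nodes form its *tree*. Repeat the following round until both tips have height $0$.

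1. The search with the higher tip (red in a tie) explores an arc out of its tip and pushes the head $w$.
2. If $w$ is also the other tip, green pops $w$ and seeks a *detour*. That is, it continues an ordinary depth-first search from its stack, pushing only unvisited nodes, until it pushes a node of height at most $\ell(w)$. If its stack empties first, green pushes $w$ back, and red pops $w$ and seeks a detour. A search that finds a detour removes the leaf $w$ from its tree. If both fail, stop and return $b=w$ and the set $S$ of all other visited nodes.

If both tips reach height $0$, return the two tree paths to the tips.

**Lemma 1.** *DDFS takes time linear in the number of arcs it explores.*

*(a) Suppose it returns $b$ and $S$. Then the nodes of $S$ are higher than $b$, and all their arcs end in $S\cup\{b\}$. The two trees cover $S\cup\{b\}$ and share only $b$. No arc out of $b$ was explored.*

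*(b) Suppose it returns two paths. Then they are disjoint. Every visited node except the final tips has an explored arc. All arcs out of visited nodes that are off the two paths end at visited nodes.*

*Proof.* We claim that the following hold between rounds.

- The trees partition the visited nodes, and each stack is a final segment of the tree path to its tip.
- The tips have no explored arcs. Every other visited node has one, and is at least as high as both tips.
- Explored arcs end at visited nodes. A visited node on neither stack has no unexplored arcs.

By the second property, the node $w$ in step 1 is either unvisited or the other tip. In the first case all three properties persist. In the second case all other visited nodes are higher than $w$. So is every node newly visited in step 2, except the last node of a detour. Hence the properties persist if a detour is found, and they give (b).

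If no detour is found, every node of $S$ has been popped with all its arcs explored, and $w$ lies in both trees. This gives (a). Finally, each explored arc accounts for at most two pushes. ∎

## 4. The paths output are augmenting

Lemmas 2(a) and 3 are proved together, by induction over the steps of a phase. Along with the deletion rule, they ensure that $H$ is always a valid input for DDFS.

**Lemma 2 (timing).** *(a) Arcs of $H$ decrease height. A label of value $j$ is assigned before level $j$ begins.*

*(b) Suppose an edge ever gets tenacity $2k+1$, and the phase reaches level $k$. When MAX starts at level $k$, the edge is a prop or is in $B(2k+1)$.*

*Proof.* (a) The ends of a bridge declared by level $i$ have height at most $i$. So do the nodes of a petal formed at level $i$. Their second labels therefore exceed both $i$ and their heights. Roots are lowest in their classes, by Lemma 1(a). A predecessor $p$ of $x$ has a label $\ell(x)-1$, so $\ell(p^*)\le\ell(p)<\ell(x)$.

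(b) Let the relevant labels be $a$ at $u$ and $a'\ge a$ at $v$. The edge is scanned at level $a\le k$. Suppose it becomes a bridge, so that $\ell(v)\le a$. If $a'$ is the first label of $v$, it is already known. Otherwise it is assigned at the level $j$ with $2j+1=\ell(v)+a'\le 2k$, and so $j<k$. ∎

**Lemma 3 (invariants).** *Before and after the processing of each bridge, the following hold.*

**(I1)** *If $v$ is not a root, then $v^*$ is outer and all live predecessors of $v$ lie in its class.*

**(I2)** *A petal formed at level $k$ is a union of matched pairs, and the even labels of each pair sum to $2k+2$.*

**(I3)** *If $v$ has an even label, its class contains an alternating path $W(v)$ from $v$ to $v^*$ of length $\operatorname{even}(v)-\ell(v^*)$. This path begins with a matched edge unless $v=v^*$.*

**(I4)** *Each class is entirely live or entirely deleted.*

*The paths output at level $i$ are disjoint augmenting paths of length $2i+1$.*

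Note that a root has at most one label. By (I2), it is free or matched to another root. Thus **the root is the only vertex of its class that is not matched inside the class.**

*Proof.* The invariants hold initially, and MIN preserves them because it labels only singleton roots. Assume they hold when DDFS is called for a bridge $uv$ of tenacity $t=2i+1$.

*Lifting.* An inner node is a singleton class, and its arcs lead to outer nodes. A non-free outer node has just one arc, which leads to its mate, an inner node. We lift arcs and the bridge to paths of $G$ as follows.

- Replace an arc $x\to p^*$ by the edge $xp$, followed by $W(p)$ if $x$ is inner. This path has length $\ell(x)-\ell(p^*)$.
- If $uv$ is unmatched, extend it by $W(u)$ and $W(v)$. If it is matched, its ends are inner roots and we leave it as it is. The result joins $u^*$ to $v^*$ and has length $t-\ell(u^*)-\ell(v^*)$. We regard it as entering both start nodes.

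These paths enter inner nodes by matched edges and leave them by unmatched edges. At outer nodes they do the opposite. So their concatenations alternate, and they are simple because classes are disjoint. This proves:

> **(L)** Disjoint paths of $H$ from $u^*$ to $x$ and from $v^*$ to $y$ lift to an alternating $x$–$y$ path through $uv$ of length $t-\ell(x)-\ell(y)$. It contains all their nodes and stays in the classes of those nodes.

*DDFS returns two paths.* By (L) they lift to an augmenting path $P$ of length $t$. Its vertices are live by (I4), so it is disjoint from the earlier outputs.

Only (I4) needs checking. If a root is deleted, so is its whole class, by (I1) and induction on height. If a root survives, then $P$ misses its class by (L). No other vertex of the class can then be the first in it to be deleted, since by (I1) it has a live predecessor in the class.

*DDFS returns $b$ and $S$.* An inner node can be entered in only one way, through its matched edge. The node $b$ is entered in two different ways, one in each tree, so it is outer. With Lemma 1(a), this gives (I1).

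An outer node of $S$ has an arc to its mate, which is inner and hence in $S$. An inner node of $S$ was entered from its mate. That mate is the tail of a tree arc or the other end of a matched bridge $uv$, and in both cases it is in $S$. So $S$ consists of matched pairs. If a pair consists of an inner node $x$ and an outer node, its even labels sum to $(t-\ell(x))+(\ell(x)+1)=t+1$. If the pair is the bridge, they sum to $2t-\ell(u)-\ell(v)=t+1$. This gives (I2).

For (I3), we define a path $W_x$ from each $x\in S$ to $b$.

- If $x$ is outer, lift any path of $H$ from $x$ to $b$. One exists by Lemma 1(a).
- If $x$ is inner, apply (L) to the path to $x$ in its own tree and the path to $b$ in the other tree.

In both cases $W_x$ begins with a matched edge and has length $\operatorname{even}(x)-\ell(b)$. It lies in the new class and meets the old class of $x$ only in $x$. Put $W(x)=W_x$, and append $W_x$ to $W(z)$ for every other $z$ in the old class of $x$. ∎

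## 5. No shortest augmenting path is missed

Fix a level $i$ that the phase reaches. Unless stated otherwise, labels and roots in this section are those **at the start of level $i$**. At that moment nothing has been deleted, and all finite heights are at most $i$.

Let $\Pi_j$ be the partition into classes at the start of level $j$. An edge *crosses* $\Pi_j$ if its ends lie in different classes of $\Pi_j$. Define

$$
c(e)=\#\{\,j\in\{0,\dots,i\}: e\text{ crosses }\Pi_j\,\},
\qquad
h(v)=\begin{cases}\operatorname{even}(v)&\text{if $v$ has an even label,}\\ 2i+1-\min(\ell(v),i)&\text{otherwise.}\end{cases}
$$

Thus $c(e)\le i+1$, and $c(e)\le k+1$ if the ends of $e$ share a class after level $k$. Call an edge *due* if it is in $B(2i+1)$ when MAX starts at level $i$.

**Lemma 4 (edge constraints).**

*(a) Every matched edge satisfies $h(u)+h(v)=2c(uv)$. If both ends are inner roots, the edge is due.*

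*(b) Every unmatched edge satisfies $h(u)+h(v)+2\ge 2c(uv)$. Suppose equality holds and the edge crosses $\Pi_i$. If $v$ has no even label, the edge is a prop into $v$. If both ends have even labels, the edge is due.*

*Proof.* (a) If $u$ and $v$ joined a petal at level $k$, then $c(uv)=k+1$ and (I2) applies. Otherwise both are roots and $c(uv)=i+1$. Say $\ell(u)\le\ell(v)$. Then $u$ is not outer, since $v$ would be its predecessor.

Suppose $\ell(u)<i$. The edge was scanned at level $\ell(u)$. Had it become a bridge, we would have $\ell(v)=\ell(u)$, and its ends would have been merged at that level. So it is a prop into $v$. Hence $h(v)=\ell(u)+1$, while $h(u)=2i+1-\ell(u)$.

Suppose $\ell(u)\ge i$. Then $v$ is not outer either, as its height would be $\ell(u)+1>i$. So $h(u)=h(v)=i+1$. If both ends are inner, both have odd label $i$, and the edge is due.

(b) Suppose first that $v$ has no even label. As $c(uv)\le i+1$, it suffices to show

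$$h(u)+1\ge\min(\ell(v),i),$$

with equality only for a prop into $v$. The inequality is strict if $h(u)\ge i$. Otherwise $h(u)=\operatorname{even}(u)<i$, and the edge was scanned from $u$ at level $h(u)$. Hence $\ell(v)\le h(u)+1$, with equality only if the edge became a prop into $v$.

Now suppose both ends have even labels, with sum $2k$. We must show $c(uv)\le k+1$. This is strict if $k>i$. For $k\le i$, Lemma 2(b) leaves three cases.

- The edge is a prop, say into $v$. Then $\ell(v)=\operatorname{even}(u)+1$, so $\operatorname{even}(v)=2k+1-\ell(v)$ is a second label. Thus $v$ joined a petal at level $k$, and $k<i$. By (I1), $u$ and $v$ share a class after that level.
- The edge is in $B(2k+1)$ and $k<i$. It was processed at level $k$, where no path was output. Again $u$ and $v$ share a class after level $k$.
- The edge is in $B(2k+1)$ and $k=i$. Then it is due.

In each case $c(uv)\le k+1$, and only in the last can the edge cross $\Pi_i$. ∎

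**Lemma 5.** *Every augmenting path $Q$ has length at least $2i+1$. If its length is $2i+1$, it meets a path output at level $i$.*

*Proof.* **The bound.** Let $d_j$ be the number of unmatched edges of $Q$ crossing $\Pi_j$, minus the number of matched edges of $Q$ crossing $\Pi_j$.

The edges crossing $\Pi_j$ cut $Q$ into *pieces*, each inside a class. Free vertices are roots, and so are the ends of matched crossing edges. A class has only one root. So every piece is bounded on at least one side by an unmatched crossing edge. In other words, the sequence of crossing edges begins and ends with an unmatched edge, and has no two matched edges in a row. Hence $d_j\ge1$, with equality only if this sequence alternates.

Let $Q$ have $q$ unmatched edges. Add Lemma 4(b) over these edges, and subtract Lemma 4(a) over the matched edges. The values of $h$ cancel at the interior vertices and are zero at the ends. We get

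$$q\ \ge\ d_0+\dots+d_i\ \ge\ i+1. \tag{1}$$

So $|Q|=2q-1\ge 2i+1$.

**Equality.** Suppose $|Q|=2i+1$. Then $d_i=1$, and Lemma 4(b) holds with equality on every unmatched edge of $Q$. Let $Q_0,\dots,Q_s$ be the pieces for $\Pi_i$. Each interior piece lies between a matched and an unmatched crossing edge. So every piece $Q_j$ contains the root $x_j$ of its class, and $x_0,x_s$ are the free ends of $Q$.

For $0<j<s$, one of the two crossing edges at $Q_j$ is a prop into $x_j$. If $x_j$ is outer, it is the matched one. Otherwise $x_j$ is a singleton class with no even label, and it is the unmatched one, by Lemma 4(b).

This accounts for $s-1$ distinct crossing edges out of $s$. Let the remaining edge $e$ join $Q_a$ to $Q_{a+1}$. Working outwards from $e$, we find:

> **(2)** $x_j$ has a predecessor in $Q_{j-1}$ for $0<j\le a$, and a predecessor in $Q_{j+1}$ for $a<j<s$.

Since $e$ was not accounted for, its ends are inner roots if it is matched, and have even labels if it is unmatched. By Lemma 4, $e$ is due.

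Now run level $i$, and suppose that $Q$ meets no output path. Then the free vertices $x_0$ and $x_s$ are never deleted. By (2) and (I4), working inwards, no vertex of $Q$ is ever deleted. So $e$ is processed with both ends live. No path is output for it, since that path would contain $e$. Therefore, after $e$ is processed, $x_a$ and $x_{a+1}$ lie in one class. Let $b$ be its root.

By (2) and (I1), the sequence $x_a,x_{a-1},\dots,x_0$ cannot leave this class before reaching $b$. Its last term is free, hence a root. So $b$ occurs in the sequence. In the same way, $b$ occurs in $x_{a+1},\dots,x_s$. This is impossible, since $Q$ is simple. ∎

**Correctness of the algorithm.** By Lemmas 3 and 5, a phase that outputs a path outputs a maximal set of disjoint shortest augmenting paths. If a phase reaches level $n$, Lemma 5 shows that there is no augmenting path. By [HK73], the algorithm halts with a maximum matching after $O(\sqrt n)$ phases. This holds however ties are broken.

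## 6. Running time

In a phase, each edge is scanned at most once, and each vertex is labelled at most twice and deleted at most once. So MIN, the filing of bridges and the deletions take time $O(m)$.

When DDFS returns two paths, **every node it visited is then deleted**. Those on the paths lie on the output path. Any other has positive height and, by Lemma 1(b), has all its live predecessors in the classes of lower visited nodes. It is therefore deleted, by (I4) and induction on height.

Hence, in both outcomes of DDFS, the tail of each explored arc ceases to be a node. Each prop is thus explored at most once in a phase.

To lift paths, store with each petal its bridge, bottleneck, two trees and explored arcs. The definitions in Lemma 3 then unfold recursively. Each step contributes an edge to the output, so the time is linear in the length of the path.

A phase therefore takes time $O(m)$, plus the time for $O(m)$ evaluations of $v^*$ and fewer than $n$ merges. By [T75] this gives the pointer machine bound. (The appendix shows how to reach the lists indexed by level without address arithmetic.)

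### Finding roots on a RAM

We follow Gabow [G13], including his depth-first order for the last level. His justification uses the structure theory of [V12], so we give one from (I1).

Maintain a tree as in [GT85], with the free vertices as children of a dummy vertex. Mark each vertex when it joins a petal. It suffices to ensure:

> **(∗)** When a vertex is marked, its parent is one of its live predecessors.

Indeed, by (I1) the parent is then in the same class, so $v^*$ is the nearest unmarked ancestor of $v$. A vertex not yet in the tree is its own root.

Until the first path is output, attach each vertex to its first predecessor. Then (∗) holds because nothing has been deleted.

After the first output and its deletions, record all current roots. From now on treat each of these classes as a single vertex, whose predecessors are its out-neighbours in $H$. Start a new tree containing only the dummy and the free vertices.

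From each live free vertex in turn, run a depth-first search, the *sweep*. It moves from a vertex to the unswept live vertices of which that vertex is a predecessor. On reaching $x$, it attaches $x$ to the vertex it came from, unless $x$ is already in the tree. It then processes the remaining due bridges at $x$. In DDFS, a node on the sweep's stack explores the arc through its parent first. These rules only fix choices that the algorithm leaves open.

Inductively, the sweep's stack is entirely live when a DDFS starts. By (I1), it then contains the root of each of its vertices. Consider the two outcomes.

- **Two paths.** By Lemma 1(b) and the parent-first rule, DDFS visits every root on the stack. So the entire stack is deleted, and the sweep moves on to the next free vertex.
- **A petal $S$.** Its bottleneck $b$ is the new root of $x$, so $b$ is on the stack. Each node of $S$ is reachable through live predecessors from a bridge that was unprocessed until now. The predecessor relation is acyclic, so the sweep cannot yet have retreated from such a node. The node is therefore either on the stack, with a live parent, or not in the tree. Attach each node of the latter kind to any live predecessor, first attaching that predecessor recursively if necessary. The recursion stays in $S$ by Lemma 1(a). Now mark $S$, and (∗) holds.

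The sweep takes time $O(m)$. It reaches every labelled vertex that stays live, so it omits no due bridge with live ends. By [GT85], a phase takes time $O(m)$. This completes the proof of the Theorem. ∎

## 7. Levels and bases as a corollary

This section is not needed for the Theorem. Let $\operatorname{evenlevel}(v)$ and $\operatorname{oddlevel}(v)$ be the lengths of the shortest even and odd alternating paths from a free vertex to $v$. Their sum is the *tenacity* of $v$.

**Corollary.** *At the start of level $i$:*

1. *Every label equals the corresponding level, and both levels of an unlabelled vertex exceed $i$.*
2. *The non-roots are exactly the vertices of tenacity less than $2i+1$.*
3. *Every shortest even or odd alternating path to a non-root $v$ passes through $v^*$ and then stays in its class.*

*Proof.* For an even alternating path $Q$ from a free vertex to $v$, the argument for (1) gives $d_j\ge0$ and

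$$|Q|\ge h(v)+2(d_0+\dots+d_i).$$

So $\operatorname{evenlevel}(v)\ge h(v)$. If $v$ has a mate $v'$, the odd paths to $v$ are the even paths to $v'$ with the last edge removed. So $\operatorname{oddlevel}(v)\ge h(v')-1$. By Lemma 4(a), this bound equals $\operatorname{odd}(v)$ whenever that label exists.

Conversely, lifting a path of $H$ to a free vertex attains the label of a root. Adding $W(v)$ attains any other even label, and passing to the mate attains any other odd label.

If $v$ is unlabelled, then $h(v)=h(v')=i+1$. An odd path of length $i$ to $v$ would force equality in Lemma 4(b) on its last edge, making that edge a prop into $v$. This proves 1.

A vertex that joined a petal at level $k<i$ has tenacity $2k+1$. A matched root has tenacity at least $h(v)+h(v')-1=2i+1$. A free vertex has tenacity at least $2i+1$ by Lemma 5. This proves 2.

A shortest even path to a non-root $v$ has $d_i=0$. Its last crossing edge, if any, is therefore matched, and its last piece begins at $v^*$. For odd paths, apply this to $v'$. ∎

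Let $v$ have tenacity $t=2k+1$, less than the length of every augmenting path, and take $i=k+1$. By parts 2 and 3, the last vertex of tenacity greater than $t$ is the same on all shortest even and odd paths to $v$, namely $v^*$. This is the existence of the *base* of $v$, on which the theory of [V12, V24] rests.

## Appendix: indexed lists on a pointer machine

The analysis in [V12] treats access to the lists indexed by level or tenacity as constant time. Standard devices remove the need for address arithmetic.

A phase whose matching is $d\ge1$ edges short of maximum has at most $n/d$ levels, by [HK73]. So there are $O(n\log n)$ levels in all. Write labels and tenacities with $O(1)$ digits in base $\beta=\lceil n^{1/5}\rceil$, each digit being a pointer to one of $\beta$ numbered records.

By Lemma 2, the sums and differences arising in one MIN or MAX step are not needed until that step ends. Compute them in batches, digit by digit, by bucket-sorting the operands and merging with a precomputed table. This costs $O(1)$ per number and $O(\beta^2)$ per level. The total overhead is $O(n^{7/5}\log n)=O(m\sqrt n)$.

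To file an item with a future key, find the most significant position in which the key differs from the current counter. Store the item at the record of the key's digit there, with one list per position. Refile it when the counter reaches that digit in that position. Each item moves $O(1)$ times.
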